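\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{core}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\begin{center}
{\Large\bf Marked Vector Partitions and\\[4pt] an spt-Crank Modulo 13}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm
\noindent{\bf Abstract.}
Andrews proved that the smallest parts function $\spt(n)$ satisfies Ramanujan-type congruences modulo $5$, $7$ and $13$. Andrews, Garvan and Liang explained the first two by a crank on a signed set of vector partitions, and the corresponding problem modulo $13$ has remained open. In this paper, we give a crank on a signed set which explains all three congruences. We apply the marking behind the $2$-marked Dyson symbols of Chen, Ji and Shen to a twisted crank of vector partitions. The main step is to show that, at a primitive $13$th root of unity, the generating function of Dyson's rank agrees with a single theta quotient on seven residue classes modulo $13$. This also yields a sign-free explanation of the congruence modulo $13$ on an enlarged set. We then prove that this relation is essentially unique, and that no combination of rank generating functions and theta quotients of weight $1/2$ can by itself serve as an spt-crank modulo $13$.

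\section{Introduction}

The rank of Dyson \cite{Dyson} and the crank of Andrews and Garvan \cite{AG,Garvan88} explain Ramanujan's congruences for the partition function $p(n)$ by dividing the partitions of $n$ into classes of equal size. The rank $r(\lambda)$ of a partition $\lambda$ is $\lambda_1-\ell(\lambda)$, where $\ell(\lambda)$ is the number of parts. The generating functions of the two statistics are
\[
R(z,q)=\sum_{\lambda}z^{r(\lambda)}q^{|\lambda|},\qquad
C(z,q)=\frac{(q;q)_\infty}{(zq,z^{-1}q;q)_\infty},
\]
where $(a_1,\ldots,a_k;q)_\infty=\prod_{i}\prod_{n\ge0}(1-a_iq^n)$.

Andrews \cite{Andrews08} defined $\spt(n)$ as the total number of smallest parts in the partitions of $n$. He showed that
\begin{equation}\label{spt-eta}
\spt(n)=np(n)-\eta_2(n),\qquad \eta_2(n)=\sum_{|\lambda|=n}\binom{r(\lambda)}{2},
\end{equation}
and he deduced the congruences
\begin{align}
\spt(5n+4)&\equiv0\pmod 5,\label{c5}\\
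\spt(7n+5)&\equiv0\pmod 7,\label{c7}\\
\spt(13n+6)&\equiv0\pmod{13}.\label{c13}
\end{align}
Garvan \cite{Garvan10} extended \eqref{c13} to
\begin{equation}\label{g13}
\spt(n)+(2n+1)p(n)\equiv0\pmod{13}\qquad\text{for } n\equiv2,3,5,6,7,9,10\pmod{13}.
\end{equation}
Recently, Rolen \cite{Rolen} proved that \eqref{c5}--\eqref{c13} are the only Ramanujan-type congruences for $\spt(n)$ modulo primes greater than $3$.

Andrews, Garvan and Liang \cite{AGL} introduced the spt-crank on a signed set of vector partitions whose net number is $\spt(n)$. If $N_S(m,n)$ is the net number of those with spt-crank $m$, then
\begin{equation}\label{agl}
\sum_{n\ge1}\sum_mN_S(m,n)z^mq^n=\frac{C(z,q)-R(z,q)}{z-2+z^{-1}}.
\end{equation}
They showed that the spt-crank is equidistributed modulo $5$ for the weights $5n+4$ and modulo $7$ for the weights $7n+5$. Chen, Ji and Zang \cite{CJZ} interpreted $N_S(m,n)$ without signs by means of doubly marked partitions. The spt-crank does not explain \eqref{c13}, and it fails already for the weight $6$. Andrews, Garvan and Liang left open the problem of finding a crank-type explanation of \eqref{c13}, and the question was raised again by Folsom, Males and Rolen \cite[Question 3]{FMR}. The difficulty is that neither the rank nor the crank is equidistributed modulo $13$ on the partitions of $13n+6$. The rank modulo $13$ was studied by O'Brien \cite{OBrien}, Garvan \cite{Garvan19}, and Garvan and Sarma \cite{GS}, who expressed the components of its $13$-dissection in terms of generalized eta-quotients.

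Both terms in \eqref{spt-eta} count marked symbols. Andrews \cite{Andrews07} showed that $\eta_2(n)$ is the number of $2$-marked Durfee symbols of $n$, and Chen, Ji and Shen \cite{CJS} showed that the second symmetrized crank moment $\mu_2(n)=np(n)$ is the number of $2$-marked Dyson symbols of $n$. The key idea of \cite{CJS}, which builds on the work of Ji \cite{Ji11} on Durfee symbols, is that a marked symbol amounts to an unmarked symbol together with a marking that depends only on its crank. Such a marking can be attached to any integer-valued statistic.

In this paper, we attach it to a twisted crank of vector partitions. This leads to marked vector partitions, whose net number is again $np(n)$, and which take the place of the $2$-marked Dyson symbols. We obtain a signed set with net number $\spt(n)$ and a statistic on it, called the content. Let $NW(i,t,n)$ be the net number of its elements with content congruent to $i$ modulo $t$. We prove in Theorem \ref{main} that for $t=5,7,13$ and every $i$,
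\[
NW(i,t,n)=\frac{\spt(n)}{t}\qquad\text{whenever }24n\equiv1\pmod t.
\]
Thus one statistic explains all of \eqref{c5}--\eqref{c13}. In Theorem \ref{signfree}, we give a version without signs. We extend the spt-crank of doubly marked partitions to a set with $\spt(n)+(41n+1)p(n)$ elements, and we show that it divides this set into $13$ equal classes for every $n$ in \eqref{g13}.

Both results rest on the product
\begin{equation}\label{U}
U(z,q)=(z-1+z^{-1})\,\frac{(q,z^6q,z^{-6}q;q)_\infty}{(z^2q,z^{-2}q,z^3q,z^{-3}q;q)_\infty}.
\end{equation}
We show in Theorem \ref{key} that if $\zeta$ is a primitive $13$th root of unity, then $R(\zeta,q)$ and $U(\zeta,q)$ have the same coefficient of $q^n$ for every $n$ in \eqref{g13}. Up to normalization, the product \eqref{U} is known from umbral moonshine, see \cite[Appendix B]{DGO}. The idea of correcting a rank-type series by one theta quotient goes back to the mock theta conjectures \cite{Hickerson}, and related mock Jacobi forms are studied in \cite{DMZ}.

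Like the spt-crank of \cite{AGL}, the content is defined on a signed set. Unlike $N_S(m,n)$, the net number with a given content can be negative, and we do not obtain a statistic on the $\spt(n)$ doubly marked partitions alone. Our markings also include $24n-1$ extra cells, which depend on the weight $n$. Some such modification is unavoidable: we show in Section 5 that no series built, as \eqref{agl} is, from ranks and theta quotients of weight $1/2$ can explain \eqref{c13}.

\section{Marked symbols and marked vector partitions}

In this section, we describe markings as cells of a staircase, and we introduce marked vector partitions. We write $R_n(z)$, $C_n(z)$ and $U_n(z)$ for the coefficients of $q^n$ in $R(z,q)$, $C(z,q)$ and $U(z,q)$, and we set $\delta(z)=z-2+z^{-1}$.

For an integer $m$, let $h(m)=\max\{m,1-m\}$ and let
\[
\Delta(m)=\{(i,j)\in\Z^2 : i,j\ge1,\ i+j\le h(m)\}.
\]
This is a staircase with $\binom m2$ cells. The {\it content} of a cell $(i,j)$ is $j-i$. We have
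\begin{equation}\label{stair}
\sum_{(i,j)\in\Delta(m)}z^{j-i}=\frac1{\delta(z)}\left(\frac{z^m+z^{1-m}}{1+z}-1\right).
\end{equation}
Indeed, both sides are invariant under $m\mapsto1-m$ and vanish for $m=1$, and both increase by $(z^m-z^{-m})/(z-z^{-1})$ when $m\ge1$ is replaced by $m+1$.

Let $M(m,n)$ be the number of partitions of $n\ge2$ with crank $m$. By \cite[Theorem 2.1 and Corollary 2.3]{CJS}, the number of $2$-marked Dyson symbols of $n$ with first crank $m_1$ and second crank $m_2$ equals
\begin{equation}\label{cjs}
\sum_{b\ge0}M(|m_1|+|m_2|+2b+1,n).
\end{equation}
Given $m\ge1$, associate with a solution of $|m_1|+|m_2|+2b+1=m$ the cell $(i,j)$ with $j-i=m_1$ and $\min\{i,j\}=b+1$. The solutions with $m_2>0$ correspond to the cells of $\Delta(m)$, and those with $m_2\le0$ correspond to the cells of $\Delta(-m)$. Since $M(m,n)=M(-m,n)$, a $2$-marked Dyson symbol may be regarded as a partition with a marked cell in the staircase of its crank. The first crank becomes the content of this cell.

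Ji \cite{Ji11} proved the same formula \eqref{cjs} for $2$-marked Durfee symbols, with ranks in place of cranks. Accordingly, we regard a $2$-marked Durfee symbol of $n$ as a partition $\lambda$ of $n$ with a marked cell in $\Delta(r(\lambda))$. Let $ND(m,n)$ be the number of such symbols whose marked cell has content $m$. From \eqref{stair} and the symmetry $R_n(z)=R_n(z^{-1})$, we get
\begin{equation}\label{ND}
\sum_mND(m,n)z^m=\frac{R_n(z)-p(n)}{\delta(z)}.
\end{equation}
For $2$-marked Dyson symbols, the same formula holds with $C_n(z)$. So \eqref{agl} says that, for $n\ge2$, $N_S(m,n)$ is the number of $2$-marked Dyson symbols of content $m$ minus the number of $2$-marked Durfee symbols of content $m$. We shall keep the Durfee symbols and replace the Dyson symbols.

Following Garvan \cite{Garvan88}, a vector partition of $n$ is a triple of partitions $\pi=(\pi_1,\pi_2,\pi_3)$ such that $\pi_1$ has distinct parts and $|\pi|=|\pi_1|+|\pi_2|+|\pi_3|=n$. Its sign is $\omega(\pi)=(-1)^{\ell(\pi_1)}$ and its crank is $\ell(\pi_2)-\ell(\pi_3)$. The net number, that is, the sum of the signs, of the vector partitions of $n$ is $p(n)$. Let $\chi(\pi_1)$ be the number of parts of $\pi_1$ congruent to $1$ modulo $3$ minus the number of parts congruent to $2$ modulo $3$. We define the {\it twisted crank} of $\pi$ by
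\[
\kappa(\pi)=2\bigl(\ell(\pi_2)-\ell(\pi_3)\bigr)+9\chi(\pi_1)-1.
\]

For a vector partition $\pi$ of $n\ge1$, the {\it shape} of $\pi$ is obtained from the staircase $\Delta(\kappa(\pi))$ by appending $24n-1$ cells to its first row, which may be empty. A {\it marked vector partition} of $n$ is a vector partition $\pi$ of $n$ with one marked cell in its shape. Its sign is $\omega(\pi)$, and its content is the content of the marked cell.

Let $\mathcal W(n)$ be the signed set consisting of the marked vector partitions of $n$ and the $2$-marked Durfee symbols of $n$, the latter with sign $-1$. Let $NW(m,n)$ be the net number of elements of $\mathcal W(n)$ with content $m$.

\begin{thm}\label{gf}
For $n\ge1$, the net number of elements of $\mathcal W(n)$ equals $\spt(n)$. Moreover,
\begin{equation}\label{NW}
\sum_mNW(m,n)z^m=\frac{U_n(z)-R_n(z)}{\delta(z)}+\frac{1-z^{24n-1}}{1-z}\sum_{|\pi|=n}\omega(\pi)z^{h(\kappa(\pi))-1}.
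\end{equation}
\end{thm}

\begin{proof}
By Jacobi's triple product identity,
\begin{equation}\label{kappa}
\sum_\pi\omega(\pi)z^{\kappa(\pi)}q^{|\pi|}
=\frac{(z^9q,z^{-9}q^2,q^3;q^3)_\infty}{z\,(z^2q,z^{-2}q;q)_\infty}
=\frac{\sum_{k\in\Z}(-1)^kz^{-9k-1}q^{k(3k+1)/2}}{(z^2q,z^{-2}q;q)_\infty}.
\end{equation}
The quintuple product identity \cite{GR} can be written as
\[
\sum_{k\in\Z}(-1)^k(w^{-3k}+w^{3k+1})q^{k(3k+1)/2}=(1+w)\frac{(q,w^2q,w^{-2}q;q)_\infty}{(wq,w^{-1}q;q)_\infty}.
\]
Setting $w=z^3$ and noting that $1+z^3=z(1+z)(z-1+z^{-1})$, we obtain
\begin{equation}\label{Ukappa}
\sum_{|\pi|=n}\omega(\pi)\frac{z^{\kappa(\pi)}+z^{1-\kappa(\pi)}}{1+z}=U_n(z).
\end{equation}
By \eqref{stair}, the marked vector partitions whose marked cell lies in the staircase contribute $(U_n(z)-p(n))/\delta(z)$. The appended cells of $\pi$ have consecutive contents starting from $h(\kappa(\pi))-1$, so they contribute the last term of \eqref{NW}. Subtracting \eqref{ND}, we arrive at \eqref{NW}.

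It remains to let $z\to1$. Write $\delta=\delta(z)$. Since
\[
(1-z^aq^k)(1-z^{-a}q^k)=(1-q^k)^2-a^2\delta q^k+O(\delta^2)
\]
and $6^2-2^2-3^2=23$, we have, coefficient by coefficient,
\[
U(z,q)=\frac1{(q;q)_\infty}\left(1+\delta-23\,\delta\sum_{k\ge1}\frac{q^k}{(1-q^k)^2}\right)+O(\delta^2).
\]
The sum over $k$ equals $-q\frac{d}{dq}\log(q;q)_\infty$. Hence $(U_n(z)-p(n))/\delta(z)$ tends to $(1-23n)p(n)$, and the net number of marked vector partitions of $n$ is
\[
(1-23n)p(n)+(24n-1)p(n)=np(n).
\]
The first assertion now follows from \eqref{spt-eta}.
\end{proof}

We record the cases $n=2,3,6$, which are needed in Section 4. The coefficient of $w^{\pm m}q^n$ in $1/(wq,w^{-1}q;q)_\infty$ is given in the following table.
\[
\begin{array}{c|rrrrrrr}
n\backslash m&0&1&2&3&4&5&6\\ \hline
0&1\\
1&0&1\\
2&1&1&1\\
3&2&2&1&1\\
4&4&3&3&1&1\\
5&6&6&4&3&1&1\\
6&11&9&8&5&3&1&1
\end{array}
\]
By \eqref{kappa}, the distribution of $\kappa$ is found by setting $w=z^2$ and multiplying by
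\[
z^{-1}-z^8q-z^{-10}q^2+z^{17}q^5+O(q^7).
\]
The net numbers of vector partitions of $n$ with $h(\kappa(\pi))=1,2,3,\ldots$ are then as follows, all later terms being zero:
\begin{equation}\label{table}
\begin{aligned}
n=2:&\quad 1,1,1,1,0,0,0,0,0,-1,-1;\\
n=3:&\quad 2,2,1,1,1,0,0,0,-1,-1,0,-1,-1;\\
n=6:&\quad 8,8,6,5,4,2,0,-1,-2,-3,-3,-3,-3,-2,-2,-1,-1,-1.
\end{aligned}
\end{equation}

\section{Combinatorial interpretations of the congruences for $\spt(n)$}

In this section, we show that the content explains the three congruences of Andrews, and we give a sign-free interpretation of \eqref{c13} and \eqref{g13}. Recall that $NW(i,t,n)$ is the sum of $NW(m,n)$ over all $m\equiv i\pmod t$.

\begin{thm}\label{main}
For $n\ge0$ and every integer $i$, we have
\begin{align*}
NW(i,5,5n+4)&=\spt(5n+4)/5,\\
NW(i,7,7n+5)&=\spt(7n+5)/7,\\
NW(i,13,13n+6)&=\spt(13n+6)/13.
\end{align*}
\end{thm}

To state the sign-free version, we recall a result of Chen, Ji and Zang \cite{CJZ}. Let $\lambda'$ denote the conjugate of $\lambda$, and let $D(\lambda)$ be the side of its Durfee square. A doubly marked partition of $n$ is a triple $(\lambda,u,v)$ with $|\lambda|=n$, $1\le u\le D(\lambda)$, $u\le v\le\lambda_1$ and $\lambda'_u=\lambda'_v$. Its spt-crank is $g-\lambda_g+v-u$, where $g=\lambda'_u-u+1$. They proved that $N_S(m,n)$ is the number of doubly marked partitions of $n$ with spt-crank $m$.

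We also use rooted partitions, which occur in Ji's proof \cite{Ji08} of \eqref{spt-eta}. A rooted partition is a partition with one distinguished part. It has type $(a,b)$ if this part is the $b$-th occurrence of $a$. A {\it labeled rooted partition} is a rooted partition, of type $(a,b)$ say, together with a pair $(k,j)$ such that $1\le k\le3$ and $1\le j\le L_k$, where
\[
L_1=2a+10b,\qquad L_2=11a+b,\qquad L_3=9a+8b.
\]

Let $X(n)$ be the disjoint union of the following three sets, with the {\it extended spt-crank} defined as indicated:
\begin{itemize}
\item[(1)] the doubly marked partitions of $n$, with their spt-crank;
\item[(2)] the partitions of $n$, with the value $0$;
\item[(3)] the labeled rooted partitions of $n$, with the value $j+6(L_k+1)$.
\end{itemize}

\begin{thm}\label{signfree}
For $n\ge1$, the set $X(n)$ has $\spt(n)+(41n+1)p(n)$ elements. If $n\equiv2,3,5,6,7,9,10\pmod{13}$, then the extended spt-crank modulo $13$ divides $X(n)$ into $13$ classes of equal size.
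\end{thm}

Since $41n+1\equiv2n+1\pmod{13}$, this theorem implies \eqref{g13}. For $n\equiv6\pmod{13}$, the factor $41n+1$ is divisible by $13$, and we obtain \eqref{c13}.

Both theorems are deduced from the following property of $U(z,q)$, which is proved in Section 4.

\begin{thm}\label{key}
Let $\zeta$ be a primitive $t$-th root of unity.
\begin{itemize}
\item[{\rm(1)}] If $t=5$ or $7$, and $24n\equiv1\pmod t$, then $U_n(\zeta)=0$.
\item[{\rm(2)}] If $t=13$ and $n\equiv2,3,5,6,7,9,10\pmod{13}$, then $U_n(\zeta)=R_n(\zeta)$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t\in\{5,7,13\}$, let $24n\equiv1\pmod t$, and set $z=\zeta$ in \eqref{NW}. The last term vanishes because $\zeta^{24n-1}=1$. For $t=5,7$, Atkin and Swinnerton-Dyer \cite{ASD} proved that $R_n(\zeta)=0$. So Theorem \ref{key} gives $U_n(\zeta)=R_n(\zeta)$ in all three cases, and therefore
\[
\sum_{i=0}^{t-1}NW(i,t,n)\zeta^i=0.
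\]
Since $1+z+\cdots+z^{t-1}$ is the minimal polynomial of $\zeta$, the integers $NW(i,t,n)$ are all equal. By Theorem \ref{gf}, their sum is $\spt(n)$.
\end{proof}

For example, $\spt(6)=26$. There are $40$ two-marked Durfee symbols of $6$, and the net number of marked vector partitions of $6$ is $66$. Their distribution by content is shown below. The last row gives the spt-crank of \cite{AGL} for comparison.
\[
\begin{array}{l|rrrrrrr}
\text{residue $i$ modulo }13&0&\pm1&\pm2&\pm3&\pm4&\pm5&\pm6\\ \hline
\text{marked vector partitions}&14&9&6&4&3&2&2\\
\text{$2$-marked Durfee symbols}&12&7&4&2&1&0&0\\
NW(i,13,6)&2&2&2&2&2&2&2\\ \hline
N_S(i,6)&4&4&3&2&1&1&0
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{signfree}]
There are $p(n-ab)$ rooted partitions of $n$ of type $(a,b)$. Summing the distinguished part over all rooted partitions of $n$, and then interchanging $a$ and $b$, we find that
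\[
\sum_{a,b\ge1}a\,p(n-ab)=\sum_{a,b\ge1}b\,p(n-ab)=np(n).
\]
Since $L_1+L_2+L_3=22a+19b$, there are $41np(n)$ labeled rooted partitions of $n$. This proves the first assertion.

Let $\zeta$ be a primitive $13$th root of unity and let $y=\zeta^7$, so that $y^2=\zeta$ and $\delta(\zeta)=(y-y^{-1})^2$. Set
\[
\theta_k=(y^k-y^{-k})(\zeta^kq,\zeta^{-k}q;q)_\infty,\qquad Q(k,l)=\frac{\theta_{k+l}}{\theta_k\theta_l}.
\]
Then $\theta_{-k}=-\theta_k$ and $\theta_{k+13}=\theta_k$, and
\[
U(\zeta,q)-C(\zeta,q)=(y-y^{-1})(q;q)_\infty\left(\frac{\theta_6}{\theta_2\theta_3}-\frac1{\theta_1}\right).
\]
The three-term relation of Weierstrass states that
\[
\theta_{a+b}\theta_{a-b}\theta_{c+d}\theta_{c-d}
+\theta_{b+c}\theta_{b-c}\theta_{a+d}\theta_{a-d}
+\theta_{c+a}\theta_{c-a}\theta_{b+d}\theta_{b-d}=0.
\]
For $(a,b,c,d)=(1,2,3,5)$, it becomes
$\theta_1\theta_2\theta_3\theta_5=\theta_1\theta_4\theta_5\theta_6+\theta_2\theta_3\theta_4\theta_6$. Dividing by $\theta_1\theta_2\theta_3\theta_4\theta_5$, we get
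\[
\frac{\theta_6}{\theta_2\theta_3}-\frac1{\theta_1}
=-\frac{\theta_6}{\theta_1\theta_5}-\frac1{\theta_1}+\frac1{\theta_4}
=-Q(1,5)-Q(-1,-6)-Q(-2,4).
\]

We next use Kronecker's identity, a special case of the ${}_1\psi_1$ summation \cite{GR}:
\[
\frac{(q,q,\alpha\beta,q/\alpha\beta;q)_\infty}{(\alpha,q/\alpha,\beta,q/\beta;q)_\infty}
=\frac{1-\alpha\beta}{(1-\alpha)(1-\beta)}+\sum_{a,b\ge1}(\alpha^a\beta^b-\alpha^{-a}\beta^{-b})q^{ab}.
\]
For $\alpha=y^{2k}$ and $\beta=y^{2l}$, the left-hand side is $-(q;q)_\infty^2Q(k,l)$. For the three pairs $(k,l)$ above, $2ka+2lb$ is congruent modulo $13$ to $L_1$, $L_2$ and $L_3$, respectively. Since $(U(\zeta,q)-C(\zeta,q))/\delta(\zeta)$ has constant term $1$, it follows that
\begin{equation}\label{UC}
\frac{U(\zeta,q)-C(\zeta,q)}{\delta(\zeta)}
=\frac1{(q;q)_\infty}\left(1+\sum_{a,b\ge1}q^{ab}\sum_{k=1}^3\frac{y^{L_k}-y^{-L_k}}{y-y^{-1}}\right).
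\end{equation}
Since $y^{-1}=\zeta^6$, we have
\[
\frac{y^L-y^{-L}}{y-y^{-1}}=\sum_{j=1}^Ly^{2j-L-1}=\sum_{j=1}^L\zeta^{j+6(L+1)}.
\]
Thus \eqref{UC} is the generating function, at $z=\zeta$, of the extended spt-crank on the sets (2) and (3). Adding \eqref{agl}, we see that the generating polynomial of the extended spt-crank on $X(n)$ takes the value $(U_n(\zeta)-R_n(\zeta))/\delta(\zeta)$ at $\zeta$. For the stated $n$, this is zero by Theorem \ref{key}, and so the $13$ classes have the same size.
\end{proof}

\section{The rank modulo 13}

In this section, we prove Theorem \ref{key}. We follow the method used by Garvan \cite{Garvan19} and by Garvan and Sarma \cite{GS} to dissect $R(\zeta,q)$. The new observation is that, for the modulus $13$, the functions $R(\zeta,q)$ and $U(\zeta,q)$ have the same multiplier and the same dominant pole at the cusp $0$.

Let $t\ge5$ be a prime and let $s=(t^2-1)/24$. We write $e(x)=e^{2\pi ix}$ and $q^x=e(x\tau)$, where $\tau$ lies in the upper half-plane. All estimates refer to $\mathrm{Im}\,\tau\to\infty$. For $\gamma=\smat abcd\in SL_2(\Z)$, let
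\[
(F|\gamma)(\tau)=(c\tau+d)^{-1}F(\gamma\tau),
\]
and let $\sigma=\smat0{-1}10$.

Consider functions $F_g$ on the upper half-plane, not necessarily holomorphic, indexed by $g\in(\Z/t\Z)^\times$. We say that they form an {\it admissible family of index} $I\in\Z/t\Z$ if $F_g=O(1)$ and
\begin{equation}\label{adm}
F_g|\gamma=e(Ig^2cd/t^2)\,F_{dg}\qquad\text{for all }\gamma=\smat abcd\in\Gamma_0(t).
\end{equation}
In particular, each $F_g$ has period $1$.

Let $\eta(\tau)=q^{1/24}(q;q)_\infty$ and $E(\tau)=\eta(t^2\tau)/\eta(\tau)$. It is well known that $E$ is invariant under $\Gamma_0(t^2)$. For a function $F$ of period $1$, define
\[
K_mF(\tau)=\frac1t\sum_{k\bmod t}e(-mk/t)\,(EF)\left(\frac{\tau+k}t\right).
\]
If $F=(q;q)_\infty\sum_{n\ge0}a(n)q^n$, then
\begin{equation}\label{Km}
K_mF=(q^t;q^t)_\infty\sum_{n+s\equiv m\ (\mathrm{mod}\ t)}a(n)q^{(n+s)/t}.
\end{equation}
Theorem \ref{key} will follow from the next two theorems.

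\begin{thm}\label{trans}
Let $(F_g)$ be a finite sum of admissible families.
\begin{itemize}
\item[{\rm(1)}] For $\gamma=\smat abcd\in\Gamma_0(t)$, we have $(K_mF_g)|\gamma=e(mab/t)\,K_{ma^2}F_{dg}$.
\item[{\rm(2)}] We have $(K_mF_g)|\sigma=O(1)$ if and only if $F_g|\sigma=O(q^{s/t^2})$.
\end{itemize}
\end{thm}

\begin{thm}\label{valence}
Let $(F_g)$ be an admissible family with $F_g|\sigma=O(q^{s/t^2})$ for all $g$, and let $m$ be an integer. Suppose that for all $g$ and $1\le a\le(t-1)/2$, the function $K_{ma^2}F_g$ is holomorphic and is $O(q^{r_a})$. If $\sum_ar_a>s$, then all these functions vanish.
\end{thm}

\begin{proof}[Proof of Theorem \ref{trans}]
(1) Given $k$, choose $k'$ with $ak'\equiv b+kd\pmod t$. Then
\[
\begin{pmatrix}1&k\\0&t\end{pmatrix}\gamma=\gamma_k\begin{pmatrix}1&k'\\0&t\end{pmatrix},
\quad\text{where}\quad
\gamma_k=\begin{pmatrix}a+kc&*\\tc&d-ck'\end{pmatrix}\in\Gamma_0(t^2).
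\]
By \eqref{adm}, we have $(EF_g)|\gamma_k=EF_{dg}$, that is,
\[
(c\tau+d)^{-1}(EF_g)\left(\frac{\gamma\tau+k}t\right)=(EF_{dg})\left(\frac{\tau+k'}t\right).
\]
Since $k\equiv a^2k'-ab\pmod t$, the assertion follows by summing over $k$.

(2) We examine the terms $\tau^{-1}(EF_g)((\sigma\tau+k)/t)$. There are two cases.

\noindent Case 1: $t\nmid k$. Choose $k'$ with $kk'\equiv-1\pmod t$, and let $\tau'=(\tau+k')/t$. Then $(\sigma\tau+k)/t=B\tau'$, where
\[
B=\begin{pmatrix}k&-(1+kk')/t\\t&-k'\end{pmatrix}\in\Gamma_0(t).
\]
Since $t\tau'-k'=\tau$, we have $\tau^{-1}F_g(B\tau')=(F_g|B)(\tau')=O(1)$ by \eqref{adm}. Moreover,
\[
|E(B\tau')|=\frac{|\eta(tk-t/\tau)|}{|\eta(B\tau')|}=\frac{|\tau/t|^{1/2}|\eta(\tau/t)|}{|\tau|^{1/2}|\eta(\tau')|}=O(1).
\]
So these terms are bounded.

\noindent Case 2: $k=0$. By the transformation formula for $\eta$, this term equals
\[
\frac{\eta(\tau/t)}{\eta(t\tau)}\,(F_g|\sigma)(t\tau).
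\]
The first factor is asymptotic to $q^{-s/t}$. Hence this term is bounded if and only if $F_g|\sigma=O(q^{s/t^2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{valence}]
Fix $g$, and let $\Pi=\prod_{a=1}^{t-1}K_{ma^2}F_{g/a}$. By Theorem \ref{trans}(1), the group $\Gamma_0(t)$ permutes the factors transitively, up to roots of unity. The product of these roots of unity is $1$, because $\sum_{a=1}^{t-1}a^2\equiv0\pmod t$. By Theorem \ref{trans}(2), $\Pi$ is bounded at the cusp $0$. So $\Pi$ is a holomorphic modular form of weight $t-1$ on $\Gamma_0(t)$. Its order at infinity is at least
\[
2\sum_{a=1}^{(t-1)/2}r_a>2s=\frac{(t-1)(t+1)}{12}.
\]
The valence formula gives $\Pi=0$. Hence one factor vanishes, and by transitivity they all do.
\end{proof}

We next construct admissible families from theta quotients. Let
\[
\vartheta(u;\tau)=q^{1/8}\bigl(e(u/2)-e(-u/2)\bigr)\,(q,e(u)q,e(-u)q;q)_\infty.
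\]
Let $k_1,\ldots,k_6$ be integers with sum $-1$, where $k_a=0$ if $t\mid a$, and set
\begin{equation}\label{Psi}
\Psi(u)=\Psi(u;\tau)=2i\,\eta(\tau)^3\prod_{a=1}^6\vartheta(au;\tau)^{k_a},\qquad J=\sum_{a=1}^6a^2k_a.
\end{equation}
The classical transformation laws of $\vartheta/\eta^3$ give, for $\gamma\in SL_2(\Z)$ and $l,l'\in\Z$,
\begin{align}
\Psi\left(\frac u{c\tau+d};\gamma\tau\right)&=(c\tau+d)\,e\left(\frac{Jcu^2}{2(c\tau+d)}\right)\Psi(u;\tau),\label{mod}\\
\Psi(u+2l\tau+2l';\tau)&=e(-2Jl^2\tau-2Jlu)\,\Psi(u;\tau).\label{ell}
\end{align}
For $\gamma\in\Gamma_0(t)$, take $u=2g(c\tau+d)/t$ in \eqref{mod} and then $l=gc/t$ in \eqref{ell}. This yields
\[
\Psi(2g/t)|\gamma=e(-2Jg^2cd/t^2)\,\Psi(2dg/t).
\]
So the functions $\Psi(2g/t)$ form an admissible family of index $-2J$.

For real $x$, equation \eqref{mod} gives $\Psi(x)|\sigma=q^{Jx^2/2}\Psi(x\tau;\tau)$. The function $q^{x^2/2}\vartheta(x\tau;\tau)$ changes sign when $x$ is increased by $1$, and for $0<x<1$ it equals
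\[
-q^{1/8-x(1-x)/2}(q,q^x,q^{1-x};q)_\infty.
\]
Let $\overline m$ denote the least nonnegative residue of $m$ modulo $t$. We deduce that for $0<j<t$,
\begin{equation}\label{cusp}
\Psi(j/t)|\sigma=\pm2i\,q^{\nu(j)/t^2}\bigl(1+O(q^{1/t})\bigr),\qquad
\nu(j)=-\frac12\sum_{a=1}^6k_a\,\overline{aj}\,(t-\overline{aj}),
\end{equation}
and that the sign is minus if $6j<t$.

Let $\Psi_0$ be the function \eqref{Psi} with $k_6=1$, $k_2=k_3=-1$ and the other $k_a$ equal to $0$. Then $J=23$, and
\[
\Psi_0(x)=\frac{(q;q)_\infty\,U(e(x),q)}{\sin\pi x}.
\]
For $\Psi_0$, the values $\nu(1),\ldots,\nu((t-1)/2)$ are
\begin{equation}\label{nu}
t=5:\ \ 4,1;\qquad t=7:\ \ 8,4,2;\qquad t=13:\ \ 5,33,19,15,8,11.
\end{equation}

For the rank, we need the completion found by Bringmann and Ono \cite{BO}. For $x=j/t$ with $t\nmid j$, let
\[
\mathcal F(x)=\frac{(q;q)_\infty\,R(e(x),q)}{\sin\pi x}-\eta(\tau)\,T(x;\tau),
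\]
where
\[
T(x;\tau)=-\frac i{\sqrt3}\int_{-\overline\tau}^{i\infty}
\sum_{n\in\Z}(-1)^n(6n+1)\sin\bigl((6n+1)\pi x\bigr)\,e\left(\frac{(6n+1)^2w}{24}\right)\frac{dw}{\sqrt{-i(w+\tau)}}.
\]
Both $\mathcal F(x)$ and $\Psi_0(x)$ change sign under $x\mapsto-x$ and under $x\mapsto x+1$. The following formulas are contained in \cite[Theorems 4.1 and 4.5]{Garvan19}. They are restated in \cite[Section 2]{GS}, where $\mathcal F$ is denoted by $\mathcal F_1$.

\begin{thm}[Garvan]\label{garvan}
For $0<j<t$ and $\gamma=\smat abcd\in\Gamma_0(t)$,
\begin{equation}\label{G1}
\mathcal F(j/t)|\gamma=(-1)^{cj/t}\,e\left(\frac{3cdj^2}{2t^2}\right)\mathcal F(dj/t).
\end{equation}
For $x=j/t$ with $0<x<1/2$,
\begin{equation}\label{G2}
\mathcal F(x)|\sigma=-2i\varepsilon\,q^{x(1-3x)/2}
-2i\,q^{3x(1-x)/2}\sum_{n\in\Z}\frac{(-1)^nq^{3n(n+1)/2+n+x}}{1-q^{n+x}}+i\,\eta(\tau)T^*(x;\tau).
\end{equation}
Here $\varepsilon=1$ if $x<1/6$ and $\varepsilon=0$ otherwise, and $T^*$ is an integral of the same form as $T$, with another unary theta series of weight $3/2$.
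\end{thm}

The integrals $T$ and $T^*$ and the sum in \eqref{G2} are all $O(1)$. Taking $j=2g$ with $1\le g\le(t-1)/2$ in \eqref{G1}, and using that $\mathcal F$ is odd and has period $2$, we see that the functions $\mathcal F(2g/t)$ form an admissible family of index $6$.

\begin{proof}[Proof of Theorem \ref{key}]
(1) Let $t=5$ or $7$, so that $s=1$ or $2$, and let $F_g=\Psi_0(2g/t)$. By \eqref{cusp} and \eqref{nu}, we have $F_g|\sigma=O(q^{s/t^2})$. By \eqref{Km}, we have $K_0F_g=O(q)$. Since $(t-1)/2>s$, Theorem \ref{valence} gives $K_0F_g=0$. The condition $n+s\equiv0\pmod t$ is equivalent to $24n\equiv1\pmod t$, so this proves (1).

(2) Let $t=13$, so that $s=7$, and let
\[
F_g=\mathcal F(2g/13)-\Psi_0(2g/13).
\]
The two families on the right have indices $6$ and $-46$, which are congruent modulo $13$. Hence $(F_g)$ is admissible. We check the hypotheses of Theorem \ref{valence} for $m=0$ and $m=1$.

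First, we show that $F_g|\sigma=O(q^{7/169})$. Up to sign, $F_g$ equals $\mathcal F(x)-\Psi_0(x)$ with $x=j/13$ and $1\le j\le6$. The last two terms of \eqref{G2} are $O(q^{7/169})$, because $3x(1-x)/2\ge18/169$ and $1/24>7/169$. The first term equals $-2iq^{5/169}$ for $j=1$, equals $-2iq^{7/169}$ for $j=2$, and vanishes otherwise. On the other hand, \eqref{cusp} and \eqref{nu} show that $\Psi_0(j/13)|\sigma=O(q^{8/169})$ for $2\le j\le6$, while
\[
\Psi_0(1/13)|\sigma=-2iq^{5/169}+O(q^{18/169}).
\]
The two terms in $q^{5/169}$ cancel, and the bound follows.

Second, we show that $K_mF_g$ is holomorphic if $m$ is zero or a quadratic residue modulo $13$. Write $\tau=\xi+iy$. Integrating along the vertical line through $-\overline\tau$, we obtain
\[
T(x;\tau)=\sum_{n\in\Z}\sin\bigl((6n+1)\pi x\bigr)\,c_n(y)\,e\bigl(-(6n+1)^2\xi/24\bigr)
\]
for certain functions $c_n(y)$. The terms with $13\mid6n+1$ vanish. Thus $E\eta T=\eta(169\tau)T$ is a Fourier series in $\xi$ which involves $e(N\xi)$ only when $-24N$ is a nonzero square modulo $13$. Since $-24\equiv2$ is a nonresidue, every such $N$ is a nonresidue. The operator $K_m$ keeps only the frequencies $N\equiv m\pmod{13}$, so it annihilates $\eta T$. With $\zeta=e(2g/13)$, it follows from \eqref{Km} that
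\begin{equation}\label{KF}
K_mF_g=\frac{(q^{13};q^{13})_\infty}{\sin(2\pi g/13)}\sum_{n+7\equiv m\ (\mathrm{mod}\ 13)}\bigl(R_n(\zeta)-U_n(\zeta)\bigr)q^{(n+7)/13}.
\end{equation}
The values $m=0,1,3,4,9,10,12$ correspond to $n\equiv6,7,9,10,2,3,5$, respectively.

Third, we show that $R_n(\zeta)=U_n(\zeta)$ for $n=2,3,6$. Let $\rho_h=(\zeta^h+\zeta^{1-h})/(1+\zeta)$, so that $\rho_h=\rho_{1-h}=\rho_{h+13}$. From \eqref{Ukappa} and \eqref{table}, we get
\begin{gather*}
U_2(\zeta)=\rho_1+\rho_2,\qquad U_3(\zeta)=\rho_1+\rho_2+\rho_3,\\
U_6(\zeta)=3\rho_1+3\rho_2+2\rho_3+\rho_4+\rho_5+\rho_6.
\end{gather*}
By the symmetry of the rank, $R_n(\zeta)=\sum_{|\lambda|=n}\rho_{r(\lambda)}$. The ranks are $\pm1$ for $n=2$, they are $0,\pm2$ for $n=3$, and they are $0,\pm1,\pm1,\pm2,\pm3,\pm5$ for $n=6$. These give the same three sums.

We can now apply Theorem \ref{valence}. For $m=0$, the first possible term of \eqref{KF} has $n=19$. So we may take $r_a=2$, and $\sum_ar_a=12>7$. For $m=1$, the numbers $ma^2$ run through $1,3,4,9,10,12$, and the first possible terms of \eqref{KF} have $n=7,9,10,15,16,5$. So we may take
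\[
\sum_ar_a=\frac{14+16+17+22+23+12}{13}=8>7.
\]
Hence \eqref{KF} vanishes for all seven values of $m$ and all $g$. This completes the proof.
\end{proof}

\section{Uniqueness of the relation modulo 13}

In this section, we show that Theorem \ref{key} accounts for all relations of its kind on the progression $13n+6$. Let $\zeta=e(1/13)$. Let $\mathcal L$ be the complex vector space spanned by the series $R(\zeta^a,q)$, $1\le a\le6$, and by all the theta quotients of weight $1/2$ of the form
\begin{equation}\label{prod}
(q;q)_\infty\prod_{a=1}^6(\zeta^aq,\zeta^{-a}q;q)_\infty^{k_a},\qquad k_a\in\Z,\quad k_1+\cdots+k_6=-1.
\end{equation}
This space contains $C(\zeta^a,q)$, $U(\zeta^a,q)$ and the value of \eqref{agl} at $z=\zeta$.

\begin{thm}\label{unique}
Let $f\in\mathcal L$. The coefficient of $q^{13n+6}$ in $f$ vanishes for all $n\ge0$ if and only if $f$ is a linear combination of the series $U(\zeta^a,q)-R(\zeta^a,q)$, $1\le a\le6$.
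\end{thm}

The following consequence shows that a term lying outside $\mathcal L$, such as the last term of \eqref{NW}, is needed in any spt-crank modulo $13$.

\begin{core}
Let $G(z,q)=\sum_nG_n(z)q^n$, where $G_n(z)\in\Z[z,z^{-1}]$ and $G_n(1)=\spt(n)$ for $n\ge1$. If $G_{13n+6}(\zeta)=0$ for all $n\ge0$, then $G(\zeta,q)\notin\mathcal L$.
\end{core}

\begin{proof}
Otherwise, Theorems \ref{unique} and \ref{key} would give $G_2(\zeta)=0$. Then $13$ would divide $G_2(1)=\spt(2)=3$.
\end{proof}

To prove Theorem \ref{unique}, we recall some standard facts about the modular curve $X_1(13)$, see \cite{MT}. It has genus $2$. Its cusps are $\gamma\infty$ and $\gamma0$ for $\gamma=\smat abcd\in\Gamma_0(13)$. There are six cusps $\gamma0$. They have width $13$ and are classified by $\pm d$ modulo $13$. The diamond operator $\langle5\rangle$ is the hyperelliptic involution, its six fixed points being the points above the two elliptic points of order $2$ on $X_0(13)$. Consequently, if a nonconstant function on $X_1(13)$ has at most two poles, counted with multiplicity, then its polar divisor has the form $P+\langle5\rangle P$.

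\begin{proof}[Proof of Theorem \ref{unique}]
The sufficiency follows from Theorem \ref{key}. Conversely, suppose that $f$ has no terms in $q^{13n+6}$. After adding a combination of the series $U(\zeta^a,q)-R(\zeta^a,q)$, we may assume that $f$ is a linear combination of the products \eqref{prod}. We aim to show that $f=0$.

The product \eqref{prod}, multiplied by $(q;q)_\infty$, is a constant multiple of $\Psi(14/13)$, with $\Psi$ as in \eqref{Psi}. Grouping the products by index, we can write
\[
(q;q)_\infty f=F_7,\qquad F_g=\sum_{I\bmod13}F^I_g,
\]
where $(F_g^I)$ is a linear combination of families $(\Psi(2g/13))$ of index $I$. By \eqref{Km}, we have $K_0F_7=0$. Theorem \ref{trans}(1) gives $K_0F_g=0$ for all $g$, and then Theorem \ref{trans}(2) gives $F_g|\sigma=O(q^{7/169})$.

Each $F^I_g|\sigma$ is a Laurent series in $q^{1/169}$. Since $\sigma\smat1{13}01=\smat10{-13}1\sigma$, relation \eqref{adm} shows that it involves $q^{N/169}$ only when $N\equiv-Ig^2\pmod{13}$. So there is no cancellation between different indices, and
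\begin{equation}\label{each}
F^I_g|\sigma=O(q^{7/169})\qquad\text{for all $I$ and $g$}.
\end{equation}

We compare $F_g^I$ with one of the following three functions of the form \eqref{Psi}. The values $\nu(j)$ are computed from \eqref{cusp}.
\[
\begin{array}{c|c|c}
\Psi(u)/(2i\eta^3)&-2J\bmod13&\nu(1),\ldots,\nu(6)\\ \hline
\vartheta(6u)/(\vartheta(2u)\vartheta(3u))&6&5,\ 33,\ 19,\ 15,\ 8,\ 11\\
\vartheta(4u)/(\vartheta(u)\vartheta(3u))&1&3,\ 12,\ 27,\ 9,\ 10,\ 30\\
\vartheta(5u)/(\vartheta(3u)\vartheta(4u))&0&13,\ 26,\ 13,\ 0,\ 26,\ 13
\end{array}
\]
Fix $I$. Since $6$ is a nonresidue modulo $13$, we can choose one of these functions $\Psi$ and an integer $g_0$ prime to $13$ such that $I\equiv-2Jg_0^2\pmod{13}$. Let
\[
\phi_g=F^I_g/\Psi(2g_0g/13).
\]
Then $\phi_g(\gamma\tau)=\phi_{dg}(\tau)$ for $\gamma\in\Gamma_0(13)$, so that $\phi_1$ is a meromorphic function on $X_1(13)$. The denominators have no zeros in the upper half-plane and have nonzero constant terms. Hence $\phi_1$ can have poles only at the cusps $\gamma0$.

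Denote the cusp $\gamma0$ by $P_j$, where $1\le j\le6$ and $j\equiv\pm2g_0d\pmod{13}$. By \eqref{cusp} and \eqref{each}, the order of $\phi_1$ at $P_j$, in the local parameter $q^{1/13}$, is an integer not less than $(7-\nu(j))/13$. In the three cases of the table, the divisor of $\phi_1$ is therefore at least
\[
P_1-2P_2,\qquad P_1-P_3-P_6,\qquad P_4-P_2-P_5,
\]
respectively. If $\phi_1\ne0$, then $\phi_1$ is nonconstant because it has a zero, and it has at most two poles. But $\langle5\rangle$ interchanges $P_1$ with $P_5$, $P_2$ with $P_3$, and $P_4$ with $P_6$. So none of $2P_2$, $P_3+P_6$ and $P_2+P_5$ has the form $P+\langle5\rangle P$, which is a contradiction.

Thus $\phi_1=0$, and so $F^I_g=0$ for all $g$ and $I$. It follows that $f=0$, and the proof is complete.
\end{proof}

\end{document}
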